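\documentclass[11pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[utf8]{inputenc}
\usepackage[colorlinks]{hyperref}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\calH}{\mathcal H}
\newcommand{\calVs}{\mathcal V_{\sigma}}
\newcommand{\calVa}{\mathcal V'_{\sigma}}
\newcommand{\calB}{\mathcal B}
\newcommand{\calF}{\mathcal F}
\newcommand{\ddt}{\frac{d}{dt}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[Small-time stabilization by a stationary feedback law]
{A stationary feedback law for the small-time local stabilization of the
two dimensional Navier--Stokes equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Xiang's theorem that the two dimensional
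Navier--Stokes equations with internal control are locally stabilizable in
arbitrarily small time. One explicit stationary feedback law and one Lyapunov
function replace the iteration over infinitely many time intervals. The same
energy inequality gives rapid stabilization with cost $e^{C\sqrt\lambda}$ and
null controllability with cost $e^{C/T}$.
\end{abstract}

\maketitle

\section{Introduction}

Consider a viscous incompressible fluid that fills a smooth, bounded, connected
open set $\Omega\subset\R^2$, and on which one acts only through a nonempty open
set $\omega\subset\Omega$:
\begin{equation}\label{NS}
\begin{cases}
y_t-\Delta y+(y\cdot\nabla)y+\nabla p=1_\omega f & \text{in }\Omega,\\
\operatorname{div}y=0 & \text{in }\Omega,\\
y=0 & \text{on }\partial\Omega.
\end{cases}
\end{equation}
The relevant spaces are
\begin{gather*}
\calH:=\{y\in L^2(\Omega)^2:\ \operatorname{div}y=0\text{ in }\Omega,\
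y\cdot n=0\text{ on }\partial\Omega\},\\
\calVs:=\calH\cap H^1_0(\Omega)^2,
\end{gather*}
and both the velocity $y$ and the control $f$ take values in $\calH$. We write
$\|\cdot\|$ and $(\cdot,\cdot)$ for the $L^2$ norm and scalar product over
$\Omega$, and $\|\cdot\|_\omega$ and $(\cdot,\cdot)_\omega$ for those over
$\omega$.

A \emph{feedback law} is a map $U:\R\times\calH\to\calH$. Its \emph{closed-loop
system} is \eqref{NS} with $f(t)=U(t;y(t))$. The law is \emph{$T$-periodic} if
it has period $T$ in $t$, and \emph{stationary} if it does not depend on $t$. It
is \emph{proper} if each initial state $y_0$ at each initial time $s$ gives
exactly one closed-loop solution, which is then denoted by $\Phi(t,s;y_0)$,
$t\ge s$.

\medskip

Local controllability of \eqref{NS} follows from global Carleman estimates
\cite{FGIP}, and local exponential stabilization has long been obtained from
Riccati equations, see for instance \cite{BT}. Stabilization in finite time is
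more recent. Coron and Nguyen \cite{CN} achieved it with periodic feedback laws
for one dimensional heat equations. Xiang then treated the heat equation in
every dimension \cite{X-heat} and the system \eqref{NS} \cite{X-NS}. The last
paper is the one whose results we prove again.

The proof in \cite{X-NS} has three stages. First, for each decay rate $\lambda$,
the feedback is a large multiple of the projection on the Stokes modes below
$\lambda$. It is analysed with the spectral inequality of Chaves-Silva and
Lebeau \cite{CSL} and a Lyapunov functional that gives these modes a large
weight. Second, as in \cite{CN}, the interval $[0,T)$ is cut into infinitely
many pieces carrying rates $\lambda_n\to\infty$, and an induction shows that the
state enters each of the shrinking basins of attraction in time. Third, each of
these laws is truncated at its own level, the solution is continued through the
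accumulation time $T$, and stability is proved uniformly in the initial time.
The first stage has since been adapted to disturbances \cite{CGPP} and given a
linear quadratic counterpart \cite{XXZ}. As far as we know, the passage to
finite time stabilization of \eqref{NS} has always used the time iteration.

\medskip

We keep Xiang's idea of weighting the low frequencies, but replace the whole
family of projections by one operator,
\[
S:=e^{-K\sqrt A},
\]
where $A$ is the Stokes operator and $K$ depends only on $(\Omega,\omega)$. The
proof rests on two observations.
\begin{itemize}
\item Take $f=-\mu S^2y$ and leave aside the convection term. Then $Sy$ solves a
\emph{self-adjoint} parabolic equation, with quadratic form
$\|\nabla v\|^2+\mu\|Sv\|_\omega^2$. The lowest eigenvalue of this form is at
least $c\log^2\mu$. So every decay rate is reached by changing only the
number $\mu$.
\item This number may depend on the state. With $\mu=\|Sy\|^{-1/2}$, the function
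$W=\|y\|^2+\frac43\|Sy\|^{3/2}$ satisfies $\dot W\le-c\,W\log^2W$ while it is
small. This gives stability and extinction in finite time at once.
\end{itemize}
Saturating the resulting control at size one, we arrive at the feedback law
\begin{equation}\label{def-U}
U(y):=-\frac{S^2y}{\max\{\|Sy\|^{1/2},\,\|Sy\|\}}\quad(y\ne0),
\qquad U(0):=0.
\end{equation}

Several of the ideas involved have precedents. Non-Lipschitz Lyapunov
inequalities are the classical tool for finite time stability of ordinary
differential equations \cite{BB}. Polyakov, Coron and Rosier \cite{PCR} steer a
boundary controlled heat equation to zero by switching between backstepping laws
according to the state. For parabolic equations with sublinear absorption,
extinction is deduced from the growth of a lowest eigenvalue in
\cite{KV,BHV,BD}. The frequency splitting in Lemma~\ref{lem-eig} is that of
Lebeau and Robbiano \cite{LR}; see \cite{PWX} for the related observation of the
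heat semigroup at a single time.

The three theorems below are proved in Sections \ref{sec-rap}, \ref{sec-null}
and \ref{sec-finite}. The constants $K$, $C_2$ and $C_3$ are given by the
formulas \eqref{constants}.

\begin{theorem}[Quantitative rapid stabilization]\label{thm-rap}
Let $\lambda>0$. The linear stationary law
$\calF_\lambda:=-e^{5K(2+\sqrt\lambda)}S^2$ is proper. If
$\|y_0\|\le C_2^{-1}e^{-C_2\sqrt\lambda}$ and $t\ge s$, its flow satisfies
\[
\|\Phi(t,s;y_0)\|+\|\calF_\lambda\Phi(t,s;y_0)\|
\le 2C_2e^{C_2\sqrt\lambda}e^{-\frac\lambda4(t-s)}\|y_0\|.
\]
\end{theorem}

\begin{theorem}[Null controllability with cost estimates]\label{thm-null}
Let $T\in(0,1)$ and $y_0\in\calH$ with $\|y_0\|\le e^{-C_3/T}$. An explicit
rescaling of \eqref{def-U} produces a control $f$ that drives the solution of
\eqref{NS} from $y(0)=y_0$ to $y(T)=0$, and
\[
\|f\|_{L^\infty(0,T;\calH)}\le e^{C_3/T}\|y_0\|.
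\]
\end{theorem}

\begin{theorem}[Small-time local stabilization]\label{thm-main}
The stationary law \eqref{def-U} is continuous and proper, and
\begin{equation}\label{bound-U}
\|U(y)\|\le\min\{1,\|y\|^{1/2}\}\qquad\text{for all }y\in\calH.
\end{equation}
Its flow has the following properties, for every $s\in\R$.
\begin{itemize}
\item[(i)] (Stabilization in time $T$) Let $T>0$ and
$\Lambda_T:=e^{-C_3/\min\{T,1\}}$. If $\|y_0\|\le\Lambda_T$, then
$\Phi(t,s;y_0)=0$ for all $t\ge s+T$.
\item[(ii)] (Uniform stability) Let $\delta>0$ and
$\eta:=\min\{\delta^2,e^{-C_3}\}$. If $\|y_0\|\le\eta$, then
$\|\Phi(t,s;y_0)\|\le\delta$ for all $t\ge s$.
\end{itemize}
\end{theorem}

These statements contain Theorems 1.1--1.3 of \cite{X-NS} (numbered as in the
arXiv version). In particular, a stationary law is $T$-periodic for every $T$,
so Theorem~\ref{thm-main} contains the main result there, which provides for
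each $T$ a $T$-periodic proper law, bounded by $\min\{1,2\|y\|^{1/2}\}$, with
uniform stability and extinction after time $2T$. Here one law serves for all
$T$. On the other hand, the laws built in \cite{X-NS} use finitely many modes at
each instant (their number is unbounded over a period), whereas $S$ involves all
modes.

We use two results without proof, and both are also external inputs to
\cite{X-NS}: the classical Cauchy theory in dimension two, and the inequality of
\cite{CSL} for finite sums of Stokes eigenfunctions. No controllability or
stabilization result is assumed.

\section{Preliminary}

\subsection{Functional framework}
The standard facts recalled here can be found in \cite{Temam}.

\smallskip
\noindent(1) \textit{Spectral decomposition.}
The eigenfunctions $e_i\in\calVs$ of the Stokes operator $A$ form an orthonormal
basis of $\calH$, with eigenvalues $0<\tau_1\le\tau_2\le\cdots$. For
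$v\in\calH$ put $v_i:=(v,e_i)$. Then $\|v\|^2=\sum v_i^2$, and for $v\in\calVs$,
\[
\|\nabla v\|^2=\sum\tau_iv_i^2,\qquad
\|v\|\le\operatorname{diam}(\Omega)\,\|\nabla v\|.
\]

\smallskip
\noindent(2) \textit{The spectral inequality.}

\begin{theorem}[Chaves-Silva and Lebeau {\cite[Theorem 3.1]{CSL}}]\label{thm-CSL}
There is a constant $C_1=C_1(\Omega,\omega)\ge1$ such that
\[
\|v\|^2\le C_1e^{C_1\sqrt\lambda}\,\|v\|_\omega^2
\]
for all $\lambda>0$ and all $v\in\operatorname{span}\{e_i:\tau_i\le\lambda\}$.
\end{theorem}

\noindent(3) \textit{The convection term.}
On $\calVs$, the form $\calB(u,v,w):=\int_\Omega[(u\cdot\nabla)v]\cdot w\,dx$ is
antisymmetric in $(v,w)$. With Ladyzhenskaya's inequality
$\|v\|_{L^4}^2\le\sqrt2\,\|v\|\|\nabla v\|$ this gives
\begin{equation}\label{trilinear}
\calB(u,v,v)=0,\qquad
|\calB(v,v,w)|=|\calB(v,w,v)|\le\sqrt2\,\|v\|\|\nabla v\|\|\nabla w\|.
\end{equation}

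\subsection{The open-loop system}
Let $f\in L^2(t_1,t_2;\calH)$. A \emph{solution} of \eqref{NS} on $[t_1,t_2]$ is
a function $y\in C([t_1,t_2];\calH)\cap L^2(t_1,t_2;\calVs)$ with
$\dot y\in L^2(t_1,t_2;\calVa)$ such that, for almost every $t$,
\begin{equation}\label{weak}
\langle\dot y,\phi\rangle+(\nabla y,\nabla\phi)+\calB(y,y,\phi)
=(f,\phi)_\omega\qquad\text{for all }\phi\in\calVs.
\end{equation}
These are the Leray solutions used in \cite{X-NS}: by \eqref{trilinear}, the
condition on $\dot y$ follows from the equation.

\begin{theorem}[{\cite[Chapter III, Theorems 3.1, 3.2 and Lemma 1.2]{Temam}}]
\label{thm-Leray}
Each $y_0\in\calH$ and $f\in L^2(t_1,t_2;\calH)$ determine exactly one solution
with $y(t_1)=y_0$. The function $\|y\|^2$ is absolutely continuous, with
derivative $2\langle\dot y,y\rangle$.
\end{theorem}

Let $y$ and $\tilde y$ be solutions with controls $f$ and $\tilde f$, and let
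$w:=y-\tilde y$. Testing \eqref{weak} with $y$ and with $w$, and using
\eqref{trilinear}, we obtain the usual estimates
\begin{align}
\ddt\|y\|^2&\le-2\|\nabla y\|^2+\|y\|^2+\|f\|^2,\label{energy}\\
\ddt\|w\|^2&=-2\|\nabla w\|^2-2\calB(w,y,w)+2(f-\tilde f,w)_\omega\notag\\
&\le(1+\|\nabla y\|^2)\|w\|^2+\|f-\tilde f\|^2.\label{difference}
\end{align}

\subsection{Closed-loop systems and their well-posedness}

\begin{defi}[Closed-loop solutions and proper laws]
A \emph{closed-loop solution} on $[t_1,t_2]$ for a feedback law $F$ is a function
$y$ such that $f(t):=F(t;y(t))$ lies in $L^2(t_1,t_2;\calH)$ and $y$ solves
\eqref{NS} with this control. The law is \emph{proper} if, for all $t_1<t_2$ and
$y_0\in\calH$, exactly one such solution has $y(t_1)=y_0$.
\end{defi}

All our laws are stationary, so from now on the initial time is $0$. The next
lemma is the Cauchy--Lipschitz argument, applied away from the origin.

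\begin{lemma}\label{lem-wp}
Let $F:\calH\to\calH$ be continuous, and locally Lipschitz on
$\calH\setminus\{0\}$, with $F(0)=0$ and $\|F(y)\|\le C(1+\|y\|)$. Then each
$y_0\in\calH$ is the initial state of a closed-loop solution defined for all
$t\ge0$. If every closed-loop solution starting from $0$ vanishes identically,
then $F$ is proper.
\end{lemma}

\begin{proof}
Suppose first that $F$ is bounded and globally Lipschitz. For $\theta\le1$ and
$z\in C([0,\theta];\calH)$, let $\Gamma z$ be the solution with initial state
$y_0$ and control $F(z)$. By \eqref{energy}, $\int_0^\theta\|\nabla\Gamma z\|^2$
is bounded independently of $z$ and $\theta$. So \eqref{difference} and
Gronwall's lemma give
$\sup\|\Gamma z-\Gamma\tilde z\|^2\le C'\theta\sup\|z-\tilde z\|^2$, and $\Gamma$
has a unique fixed point when $\theta$ is small.

Near any $y_0\ne0$, a general $F$ coincides with a bounded Lipschitz map:
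compose it with the projection onto a small closed ball centred at $y_0$. As
solutions are continuous in $\calH$, local existence and uniqueness hold from
every nonzero state. Hence $y_0\ne0$ has a unique maximal solution $y$ with
values in $\calH\setminus\{0\}$, defined on some $[0,t^*)$.

If $t^*<\infty$, then \eqref{energy} and Gronwall's lemma bound $y$ and $F(y)$ on
$[0,t^*)$. Theorem~\ref{thm-Leray}, applied with the control $F(y)$, extends $y$
to $[0,t^*]$. Maximality forces $y(t^*)=0$, and we continue $y$ by the zero
solution. Any solution starting from $y_0$ agrees with $y$ up to time $t^*$, so
uniqueness can fail only if it fails for the initial state $0$.
\end{proof}

\subsection{The constants and the operator $S$}
We fix
\begin{equation}\label{constants}
K:=C_1+\operatorname{diam}(\Omega)\log(3C_1),\qquad
C_2:=2e^{10K},\qquad C_3:=600K^2.
\end{equation}
Thus, as in \cite{X-NS}, all constants are effectively computable from the
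constant of the spectral inequality. Note that $K\ge1$ and
\begin{equation}\label{choice-K}
3C_1e^{C_1\sigma}\le e^{K\sigma}\qquad
\text{for }\sigma\ge1/\operatorname{diam}(\Omega).
\end{equation}
The operator
\[
Sv:=\sum_{i\ge1}e^{-K\sqrt{\tau_i}}\,v_ie_i
\]
is self-adjoint and injective on $\calH$. Since $xe^{-x}\le\frac12$ for $x\ge0$,
\begin{equation}\label{S-bounds}
\|Sv\|\le\|v\|,\qquad\|\nabla Sv\|\le\tfrac12\|v\|.
\end{equation}
By duality, $S$ is also bounded from $\calVa$ to $\calH$. So if $y$ is a
solution, then $Sy\in H^1(t_1,t_2;\calH)$ and
$\ddt\|Sy\|^2=2\langle\dot y,S^2y\rangle$.

\section{Quantitative rapid stabilization}\label{sec-rap}

We begin with the lower bound on the quadratic form. This is the only place
where Theorem~\ref{thm-CSL} is used.

\begin{lemma}\label{lem-eig}
If $\lambda>0$ and $\mu\ge e^{5K\sqrt\lambda}$, then
\[
\lambda\|v\|^2\le\|\nabla v\|^2+\mu\|Sv\|_\omega^2
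\qquad\text{for all }v\in\calVs.
\]
\end{lemma}

\begin{proof}
Normalize $\|v\|=1$ and put
$\sigma:=\|\nabla v\|\ge1/\operatorname{diam}(\Omega)$. We may assume
$\sigma\le\sqrt\lambda$. The function $\tau\mapsto e^{-2K\sqrt\tau}$ is convex,
so Jensen's inequality with the weights $v_i^2$ gives $\|Sv\|\ge e^{-K\sigma}$.

Write $Sv=\ell+h$, where $\ell$ collects the modes with
$\sqrt{\tau_i}\le2\sigma$. Then $\|h\|\le e^{-2K\sigma}$. By
Theorem~\ref{thm-CSL} and \eqref{choice-K}, $\|\ell\|\le M\|\ell\|_\omega$ with
$M:=\frac13e^{K\sigma}\ge1$. Therefore
\[
e^{-K\sigma}\le\|\ell\|+\|h\|\le M\big(\|Sv\|_\omega+2\|h\|\big)
\le\tfrac13e^{K\sigma}\|Sv\|_\omega+\tfrac23e^{-K\sigma}.
\]
Hence $\|Sv\|_\omega\ge e^{-2K\sigma}\ge e^{-2K\sqrt\lambda}$, and
$\mu\|Sv\|_\omega^2\ge e^{K\sqrt\lambda}\ge\lambda$.
\end{proof}

All three theorems come from the following inequality. It holds at each instant
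separately, so $\lambda$ and $\mu$ may vary with time.

\begin{lemma}\label{lem-key}
Let $y$ be a solution of \eqref{NS} with control $f$. For almost every $t$ the
following holds. If $\lambda$ and $\mu$ are numbers such that
\begin{equation}\label{hyp}
f(t)=-\mu S^2y(t),\qquad\mu\|Sy(t)\|\le1,\qquad
\mu\ge e^{5K\sqrt\lambda},\qquad\lambda\ge4,
\end{equation}
then at time $t$,
\begin{equation}\label{key}
\ddt\|y\|^2+\mu\ddt\|Sy\|^2\le-\frac\lambda2\big(\|y\|^2+\mu\|Sy\|^2\big).
\end{equation}
\end{lemma}

\begin{proof}
The left side of \eqref{key} is
$2\langle\dot y,y+\mu S^2y\rangle=2\langle\dot y,y-f\rangle$. By \eqref{weak} and
$\calB(y,y,y)=0$, it equals
\[
-2\|\nabla y\|^2-2\mu\|\nabla Sy\|^2-2\|f\|_\omega^2
+2(f,y)_\omega+2\calB(y,y,f).
\]
We have $2(f,y)_\omega\le\|f\|_\omega^2+\|y\|^2$. By \eqref{S-bounds},
$\|\nabla f\|\le\frac12\mu\|Sy\|\le\frac12$, so \eqref{trilinear} gives
$2\calB(y,y,f)\le\|\nabla y\|^2+\|y\|^2$. The left side of \eqref{key} is
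therefore at most
\begin{equation}\label{middle}
2\|y\|^2-\|\nabla y\|^2-\mu\big(\|\nabla Sy\|^2+\mu\|S^2y\|_\omega^2\big).
\end{equation}
Lemma~\ref{lem-eig} with $v=Sy$ shows that the bracket is at least
$\lambda\|Sy\|^2$. With $v=y$ it shows that
$\|\nabla y\|^2\ge\lambda\|y\|^2-\mu\|Sy\|^2$. So \eqref{middle} is at most
$-(\lambda-2)\|y\|^2-(\lambda-1)\mu\|Sy\|^2$, which proves \eqref{key} because
$\lambda\ge4$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-rap}]
Put $\mu:=e^{5K(2+\sqrt\lambda)}$, so that $\calF_\lambda=-\mu S^2$ and
$2\mu\le C_2e^{C_2\sqrt\lambda}$. Let $y$ be any closed-loop solution whose
initial state satisfies $\|y_0\|\le1/(2\mu)$, and let $E:=\|y\|^2+\mu\|Sy\|^2$.
Then $E(0)\le2\mu\|y_0\|^2\le1/(2\mu)$.

As long as $E\le1/\mu$, we have $\mu\|Sy\|\le(\mu E)^{1/2}\le1$. Then
Lemma~\ref{lem-key}, with $(2+\sqrt\lambda)^2$ in place of $\lambda$, gives
$\dot E\le-\frac\lambda2E$. So $E$ never reaches $1/\mu$, and for all $t$,
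\[
\|y(t)\|+\|\calF_\lambda y(t)\|\le2\big(\mu E(t)\big)^{1/2}
\le4\mu\,e^{-\frac\lambda4t}\|y_0\|.
\]
This implies the stated estimate. The case $y_0=0$ and Lemma~\ref{lem-wp} show
that $\calF_\lambda$ is proper.
\end{proof}

\section{Null controllability with cost estimates}\label{sec-null}

We now let the gain depend on the state. By \eqref{S-bounds}, the law
\eqref{def-U} satisfies $\|U(y)\|\le\min\{\|Sy\|^{1/2},1\}$. This gives
\eqref{bound-U} and continuity at $0$. Since $S$ is injective, $U$ is locally
Lipschitz on $\calH\setminus\{0\}$. Thus Lemma~\ref{lem-wp} applies to $U$, and
also to the rescaled laws
\[
U_\rho(y):=\rho\,U(y/\rho),\qquad0<\rho\le1.
\]
The parameter $\rho$ serves only to make the cost in Theorem~\ref{thm-null}
linear in $\|y_0\|$. For Theorem~\ref{thm-main} one takes $\rho=1$.

\begin{proposition}\label{prop-ext}
Let $\rho,T\in(0,1]$ and $\eps:=e^{-C_3/T}$. Let $y$ be any closed-loop solution
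for $U_\rho$ with $\|y(0)\|\le\rho\eps$. Then $\|y(t)\|^2\le\eps$ for all $t$,
and $y(t)=0$ for $t\ge T$. If $y(0)=0$, then $y$ vanishes identically.
\end{proposition}

\begin{proof}
Put $z:=y/\rho$ and
\[
W:=\|z\|^2+\tfrac43\|Sz\|^{3/2}.
\]
This function of time is continuous, and $W(0)\le\frac73\eps^{3/2}<\eps$.

Consider a time interval on which $0<W<\eps$. There $0<\|Sz\|<1$, and $W$ is
locally absolutely continuous. Set
\[
\mu:=\|Sz\|^{-1/2},\qquad\lambda:=\Big(\frac{\log(1/W)}{15K}\Big)^2.
\]
The four conditions in \eqref{hyp} hold:
\begin{gather*}
U_\rho(y)=-\mu S^2y,\qquad\mu\|Sy\|=\rho\|Sz\|^{1/2}\le1,\\
\mu\ge W^{-1/3}=e^{5K\sqrt\lambda},\qquad\sqrt\lambda\ge\frac{C_3}{15K}\ge2.
\end{gather*}
The chain rule and \eqref{key}, divided by $\rho^2$, give almost everywhere
\[
\dot W=\ddt\|z\|^2+\mu\ddt\|Sz\|^2
\le-\frac\lambda2\big(\|z\|^2+\|Sz\|^{3/2}\big)
\le-\frac{3\lambda}8W=-\frac{W\log^2W}{C_3}.
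\]
Equivalently,
\begin{equation}\label{clock}
\ddt\,\frac1{\log(1/W)}\le-\frac1{C_3}.
\end{equation}

In particular, $W$ decreases on every interval on which $0<W<\eps$, so it cannot
climb from one level in $[0,\eps)$ to a higher one. As $W(0)<\eps$, the function
$W$ is nonincreasing throughout. This gives $\|y\|^2\le W<\eps$, and also the
last assertion. Finally, if $W(t)>0$, then \eqref{clock} holds on $[0,t]$, and
\[
0<\frac1{\log(1/W(t))}\le\frac1{\log(1/\eps)}-\frac t{C_3}=\frac{T-t}{C_3}.
\]
Hence $t<T$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-null}]
If $y_0=0$, take $f=0$. Otherwise let $\rho:=e^{C_3/T}\|y_0\|\in(0,1]$. Let $y$
be a closed-loop solution for $U_\rho$ with $y(0)=y_0$, given by
Lemma~\ref{lem-wp}, and put $f:=U_\rho(y)$. By Theorem~\ref{thm-Leray}, $y$ is
the only solution of \eqref{NS} with this initial state and this control.
Proposition~\ref{prop-ext} gives $y(T)=0$, and \eqref{bound-U} gives
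$\|f(t)\|\le\rho=e^{C_3/T}\|y_0\|$ for all $t$.
\end{proof}

\section{Small-time local stabilization}\label{sec-finite}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
The continuity of $U$ and the bound \eqref{bound-U} were checked at the start of
Section~\ref{sec-null}. We use Proposition~\ref{prop-ext} with $\rho=1$. By its
last assertion and Lemma~\ref{lem-wp}, $U$ is proper. Since $U$ is stationary,
$\Phi(t,s;y_0)=\Phi(t-s,0;y_0)$, so we may take $s=0$.

For (i), apply the proposition with $\min\{T,1\}$ in place of $T$. Then
$\eps=\Lambda_T$, and the solution vanishes for $t\ge\min\{T,1\}$.

For (ii), apply it with $T:=C_3/\log(1/\eta)\in(0,1]$. Then $\eps=\eta$, and
$\|\Phi(t,0;y_0)\|^2\le\eta\le\delta^2$ for all $t\ge0$.
\end{proof}

\end{document}
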